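\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\widehat{\pi}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Uniform asymptotics for nonstationary Gaussian fluid queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $Q$ be the content of a fluid queue which is fed by a continuous Gaussian process $X$ with
stationary increments, is drained at rate $c>0$, and starts from $Q(0)=x$. We find a single
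expression that is asymptotically equivalent to
\[
\pi_{x,T}(u)=\pk{Q(T)>u},\qquad u\to\infty,
\]
uniformly over all initial contents $x\ge0$ and all horizons $T$ above a fixed threshold. For
fractional Brownian motion the threshold is zero. The only hypothesis is a smooth form of regular
variation of the variance at infinity. Without smoothness the formula can fail, but a less explicit
version holds for every stable non-periodic input. As an application we find, for an arbitrary
initial content, when and how the overflow probability settles at its stationary value.

\section{Introduction}

Gaussian processes with stationary increments are a standard model of aggregated traffic. If such a
process $X$ feeds a buffer that is drained at rate $c>0$ and holds $x\ge0$ at time $0$, then the
content at time $T$ is
\[
Q(T)=\max\Big(x+X(T)-cT,\ \sup_{0\le s\le T}\big(X(T)-X(s)-c(T-s)\big)\Big).
\]
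The tail of the stationary content,
\[
\hp(u)=\mathbb{P}\Big(\sup_{t\ge0}(X(t)-ct)>u\Big),
\]
is well understood. Its exact asymptotics were found by H\"usler and Piterbarg \cite{HP99} for
fractional Brownian motion, by D\c{e}bicki \cite{D02} for integrated stationary processes, and by
Dieker \cite{Di05} for a wide class of regularly varying variances.

The transient probability $\pi_{x,T}(u)=\pk{Q(T)>u}$ has two more parameters. The case of $x=0$ and
fixed $T$ was treated in \cite{DR02}. Logarithmic asymptotics of related transient quantities are
given in \cite{DEM09,MNG09}. The most complete exact results known to us are those of D\c{e}bicki
and Liu \cite[Theorems 3.1--3.4]{DL}. With $t_u$ the most likely time needed to build up the level
$u$, they work under three restrictions.
\begin{itemize}
\item The initial content $x$ is fixed.
\item The variance of $X$ is asymptotic to a multiple of $t^{2\alpha}$ at infinity and to a multiple
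of $t^{2\alpha_0}$ at zero.
\item Either $\lim T/t_u<1$ or $\lim (T-t_u)/u^{\alpha}>-\infty$. The horizons with
$u^\alpha\ll t_u-T\ll u$ are not covered.
\end{itemize}

We remove all three. Theorem \ref{main} gives one formula for $\pi_{x,T}(u)$, uniform in $x$ and
$T$, in terms of a Piterbarg-type constant of the input process itself. It allows slowly varying
factors in the variance. Unless $T$ is allowed to approach $0$, it needs no condition at the origin
other than continuity of the paths. The cases distinguished in \cite{DL} are limits of this formula,
and a further phase transition appears among the horizons that were missing. Theorem \ref{general}
is a version with no regularity assumption on the variance, and Proposition \ref{counter} shows that
the explicit formula does need one. We also describe the approach to stationarity for all $x$,
including the critical case set aside in \cite[Remark 4.2]{DL}.

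The proof does not go through a local limit theorem, since under our assumptions there may be no
local limit process. Lifshits \cite{Li94} showed that the tail of the supremum of a fixed Gaussian
process is equivalent to a rescaled Laplace transform. We prove a uniform version of this fact and
check its hypothesis with Talagrand's entropy bound for ergodic averages \cite{Ta96}. The resulting
Laplace transform is a weighted form of the Wills functional \cite{Vi96,Mo}, which can be evaluated
by non-asymptotic comparison inequalities.

Section \ref{s.model} fixes the notation and states the result for general inputs. Section
\ref{s.main} contains the main results, and Section \ref{s.conv} compares $\pi_{x,T}(u)$ with
$\hp(u)$. Auxiliary lemmas are collected in Section \ref{s.aux} and the proofs in Section
\ref{s.proofs}.

\section{Model description and preliminary results}\label{s.model}

Throughout, $\{X(t),t\ge0\}$ is a centered Gaussian process with continuous paths, stationary
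increments, $X(0)=0$ and variance function $\sigma^2$. We assume that $\sigma(t)>0$ for $t>0$ and
that $\sigma(t)=o(t)$ as $t\to\infty$. The first condition excludes only periodic inputs. The second
is necessary for stability, since otherwise $X(t)/t$ has a non-degenerate Gaussian limit.

For the explicit results we use one more assumption.

\medskip\noindent
{\bf R}: $\sigma$ is twice continuously differentiable for large $t$, and
$\beta(t):=t\dot\sigma(t)/\sigma(t)$ satisfies
\[
\beta(t)\to\alpha\in(0,1),\qquad t\dot\beta(t)\to0,\qquad t\to\infty .
\]

Under {\bf R}, $\sigma$ is regularly varying at infinity with index $\alpha$. Assumption {\bf AI} of
\cite{DL} requires $\sigma^2(t)\sim A_\infty t^{2\alpha}$ with two ultimately monotone derivatives.
It implies {\bf R} by the monotone density theorem \cite[Section 1.7]{BGT}. Assumption {\bf AII} of
\cite{DL}, namely $\sigma^2(t)\sim A_0t^{2\alpha_0}$ at zero, is not made here.

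For small horizons the shape of $\sigma$ on bounded sets matters. We call $T_0>0$ {\it admissible}
if $\sigma(t)<\sigma(T_0)$ for $t<T_0$ and $\sigma$ has a continuous positive derivative on
$[T_1,\infty)$ for some $T_1\in(0,T_0)$. Under {\bf R}, every large $T_0$ is admissible. We call
$T_0=0$ admissible, and put $T_1=0$, if $\sigma$ has a continuous positive derivative on
$(0,\infty)$ and $\beta(t)\to\alpha_0\in(0,1]$ as $t\to0$. This is the case for fractional Brownian
motion $B_\alpha$, whose variance is $t^{2\alpha}$.

Let $\NN$ be a standard normal variable, $\Phi$ its distribution function and $\Psi=1-\Phi$. Put
\[
m(u,t)=\frac{u+ct}{\sigma(t)},\qquad m_*=\min_{0<t\le T}m(u,t),
\]
let $\tau$ be a point where the minimum is attained, and define
\begin{equation}\label{param}
p=\Psi(m(u,T)),\quad q=\Psi(m(u-x,T)),\quad I=\int_0^T\Psi(m(u,t))\,dt,\quad
\kappa=\frac pI,\quad \theta=\frac{u+c\tau}{\sigma^2(\tau)} .
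\end{equation}
Suppose that {\bf R} holds and $u$ is large. By Lemma \ref{geom}, $m(u,\cdot)$ has a unique
minimizer $t_u$ on $(0,\infty)$, and $t_u\sim t^*u$ with $t^*=\alpha/(c(1-\alpha))$. Moreover
$\tau=\min(T,t_u)$ if $T$ exceeds an admissible $T_0$. We set
\[
\theta_u=\frac{u+ct_u}{\sigma^2(t_u)},\qquad v_u=\frac{t_u}{m(u,t_u)\sqrt{\alpha(1-\alpha)}} .
\]
Note that $v_u$ is of order $\sigma(u)$.

For $\theta,\kappa,S>0$ and $z\ge0$ let
\begin{gather*}
\HH(\theta,S)=\E\sup_{t\in[0,S]}e^{\theta X(t)-\theta^2\sigma^2(t)/2},\qquad
\HH(\theta)=\lim_{S\to\infty}\frac{\HH(\theta,S)}{S},\\
\PP(\theta,\kappa,z)=\E\max\Big(z,\ \sup_{t\ge0}e^{\theta X(t)-\theta^2\sigma^2(t)/2-\kappa t}\Big).
\end{gather*}
By Lemma \ref{wills} i) below, $\HH(\theta,\cdot)$ is subadditive, so the limit exists, and $\PP$ is
finite. These are the generalized Pickands and Piterbarg constants of $\theta X/\sqrt2$; see
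\cite{D02,DL}. As in \cite{DL}, $\HH_\eta$ and $\PP_\eta^{\Omega t,a}$ denote $\HH(\sqrt2)$ and
$\PP(\sqrt2,\Omega,e^a)$ computed for a process $\eta$ in place of $X$.

Our starting point holds for every input. Let
\[
K=\{t\in(0,T]: m(u,t)\le m_*+1\},\qquad
\mathcal{E}(t)=\exp\Big(m_*\frac{X(t)}{\sigma(t)}-\frac{m_*^2}2\Big).
\]

\begin{theo}\label{general}
For every $T_0>0$, as $u\to\infty$, uniformly in $x\ge0$ and $T>T_0$,
\begin{equation}\label{e.general}
\pi_{x,T}(u)\sim\E\max\Big(q\,\mathcal{E}(T),\ \sup_{t\in K}\Psi(m(u,t))\,\mathcal{E}(t)\Big).
\end{equation}
If {\bf R} holds and $0$ is admissible, one may take $T_0=0$.
\end{theo}

\section{Main results}\label{s.main}

\begin{theo}\label{main}
Suppose that {\bf R} holds and $T_0$ is admissible. Then, with the notation \eqref{param},
\begin{equation}\label{e.main}
\lim_{u\to\infty}\ \sup_{x\ge0,\ T>T_0}\left|\frac{\pi_{x,T}(u)}{p\,\PP(\theta,\kappa,q/p)}-1\right|=0 .
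\end{equation}
\end{theo}

By uniformity, the formula may be integrated over any distribution of an initial content that is
independent of $X$. In the next two subsections and in Section \ref{s.conv} we keep the assumptions
of Theorem \ref{main}, and we let $x\ge0$ and $T>T_0$ depend on $u$ in any way.

\subsection{Short-time horizon}
Here $(T-t_u)/v_u\to-\infty$. This includes the short horizons of \cite{DL} and all those left out
there. By Lemma \ref{geom},
\begin{equation}\label{kappa}
\kappa\sim\frac{m^2(u,T)}{T}\Big(\beta(T)-\frac{cT}{u+cT}\Big).
\end{equation}
If $\sigma$ is regular at zero, then \eqref{e.main} can be expressed through the classical
constants. Let $\Delta=\inf\{t:\theta\sigma(t)=\sqrt2\}$. The next statement is valid for all
horizons, and the limits it assumes always exist along subsequences.

\begin{cor}\label{classical}
Let $\sigma$ be regularly varying at $0$ with index $\alpha_0\in(0,1]$. Suppose that
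$\Delta\to\Delta_\infty$, $\kappa\Delta\to\Omega$ and $\ln(q/p)\to a$, with limits in $[0,\infty]$.
Let $\eta$ be $B_{\alpha_0}$, $X(\Delta_\infty\,\cdot)/\sigma(\Delta_\infty)$ or $B_\alpha$,
according as $\Delta_\infty=0$, $\Delta_\infty\in(0,\infty)$ or $\Delta_\infty=\infty$. Then
$\Delta\HH(\theta)\to\HH_\eta$, and the following hold.\\
i) If $\Omega=0$, then $\pi_{x,T}(u)\sim q+\HH_\eta\,p/(\kappa\Delta)$.\\
ii) If $\Omega\in(0,\infty)$ and $a<\infty$, then $\pi_{x,T}(u)\sim\PP_\eta^{\Omega t,a}\,p$.\\
iii) In all other cases $\pi_{x,T}(u)\sim q$.
\end{cor}

\begin{remark}
For $v_u\ll t_u-T\ll u$, \eqref{kappa} becomes $\kappa\sim(t_u-T)/v_u^2$. Take $X=B_\alpha$ with
$\alpha>1/2$. Then $\Delta$ is of order $u^{2-1/\alpha}$, so the passage from i) to iii) occurs when
$t_u-T$ is of order $u^{2\alpha+1/\alpha-2}$. This exponent lies strictly between $\alpha$ and $1$.
On this scale, for $x=O(u^{2\alpha-1})$, the asymptotics are governed by
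$\PP_{B_\alpha}^{\Omega t,a}$. In \cite{DL} no Piterbarg constant occurs for this input.
\end{remark}

\subsection{Moderate- and long-time horizon}
For the remaining horizons, the contribution of the initial content and that of the empty queue
simply add up, whatever the size of $x$.

\begin{theo}\label{long}
As $u\to\infty$,
\begin{equation}\label{e.stat}
\hp(u)\sim\sqrt{2\pi}\,v_u\HH(\theta_u)\Psi(m(u,t_u)).
\end{equation}
If $(T-t_u)/v_u\to\omega\in(-\infty,\infty]$, then, uniformly in $x\ge0$,
\begin{equation}\label{e.long}
\pi_{x,T}(u)\sim\Psi\Big(\frac{u-x+cT}{\sigma(T)}\Big)+\Phi(\omega)\,\hp(u).
\end{equation}
\end{theo}

Formula \eqref{e.stat} merges the cases distinguished in \cite{Di05} for a linear drift. It applies
also to inputs whose paths are not H\"older continuous.

\subsection{The role of smoothness}
Assumption {\bf R} cannot be replaced by regular variation alone.

\begin{prop}\label{counter}
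Let $\alpha\in(0,1/2)$ and $\sigma^2(t)=(1+t^2)^\alpha-1+2(1-\cos t)$, so that
$\sigma^2(t)\sim t^{2\alpha}$ at infinity and $\sigma^2(t)\sim(1+\alpha)t^2$ at zero. For every large
integer $k$ and $T=2\pi k$,
\[
\liminf_{u\to\infty}\frac{\pi_{0,T}(u)}{p\,\PP(\theta,\kappa,1)}>1 .
\]
\end{prop}

\section{Speed of convergence to stationarity}\label{s.conv}

\begin{prop}\label{conv1}
As $u\to\infty$, uniformly in $x\ge0$ and $T>T_0$,
\[
\pi_{x,T}(u)=\Phi\Big(\frac{T-t_u}{v_u}\Big)\hp(u)+q+o\big(\hp(u)+q\big).
\]
\end{prop}

Whether the initial content delays convergence depends on its position relative to the level
\[
x_u=\theta_u^{-1}\ln\big(\sqrt{2\pi}\,v_u\HH(\theta_u)\big).
\]

\begin{prop}\label{conv2}
Suppose that $\theta_u(x-x_u)\to d\in[-\infty,\infty]$.\\
i) If $d<\infty$ and $(T-t_u)/v_u\to y\in(-\infty,\infty]$, then
\[
\pi_{x,T}(u)/\hp(u)\to\Phi(y)+e^{d-y^2/2}.
\]
ii) If $d=\infty$, then for large $u$ the equation $\Psi(m(u-x,T))=\hp(u)$ has a unique root
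$T^*>t_u$, and $(T^*-t_u)/v_u\to\infty$. Let $\kappa^*=\frac12\partial_Tm^2(u-x,T^*)$. If $T\ge t_u$
and $\kappa^*(T-T^*)\to y\in[-\infty,\infty]$, then
\[
\pi_{x,T}(u)/\hp(u)\to1+e^{-y}.
\]
\end{prop}

\begin{remark}
Let $x>0$ be fixed and $\sigma^2(t)\sim A_\infty t^{2\alpha}$, so that $\theta_u$ is of order
$u^{1-2\alpha}$. If $\alpha\ge1/2$, then $d=-\infty$ by \eqref{size} below. If $\alpha<1/2$, then
$x_u\to0$, because $\HH(\theta)\le S^{-1}\exp(\theta\,\E\sup_{[0,S]}X)$ for every $S>0$. Hence
$d=\infty$. Expanding $\ln m(u,\cdot)$ at $t_u$ gives $T^*-t_u\sim t^*\sqrt{2xu/\alpha}$, which is
the threshold of \cite[Proposition 4.1]{DL}. Part ii) describes the critical case of
\cite[Remark 4.2]{DL}: the transition has profile $1+e^{-y}$ in a window around $T^*$ whose width
$1/\kappa^*$ is of order $u^{2\alpha-1/2}$.
\end{remark}

These statements concern the ratio of the two tails. We do not determine the order of
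$\hp(u)-\pi_{0,T}(u)$ once it is $o(\hp(u))$; see \cite{MNG09} for logarithmic results on that
difference.

\section{Auxiliary lemmas}\label{s.aux}

The letter $C$ denotes a positive constant that may change from line to line and does not depend on
$u,x,T$. Subscripts indicate further dependence. We use the Borell, Dudley and Sudakov--Fernique
inequalities in their standard forms \cite{AT}.

For a separable centered Gaussian process $W$ and a weight $f\ge0$, put
\[
M_W(f)=\sup_tf(t)e^{W(t)-\Var W(t)/2},\qquad \ell_W(f)=\E M_W(f),\qquad
\gamma_W(s,t)=\Var(W(t)-W(s)).
\]
We write $M_W(A)$ and $\ell_W(A)$ when $f=\one_A$. The functional $\ell_W$ is monotone and
subadditive in $f$, and $\ell_W(f)\ge\sup f$.

The first lemma is essentially known. For versions of i) see \cite{D02,DH,Mo}, for the dependence on
$\lambda$ without weights see \cite{Mo}, and iii) is the McMullen--Vitale inequality \cite{Vi96}. We
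include the short proofs.

\begin{lem}\label{wills}
i) If $\gamma_W\le\gamma_{W'}$ on $\{f>0\}$, then $\ell_W(f)\le\ell_{W'}(f)$. In particular,
$\ell_{\theta X}(f)$ is invariant under translations and reflections of $f$.\\
ii) $\ell_{\lambda W}(f^\lambda)\le\ell_W(f)^\lambda$ for $\lambda\ge1$.\\
iii) $\ell_W(A)\le\exp(\E\sup_AW)$.\\
iv) $\E\sqrt{M_W(A)M_W(B)}\le
\exp\big(\frac12\E\sup_AW+\frac12\E\sup_BW-\frac18\inf_{A\times B}\gamma_W\big)$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that the index set is finite.

i) For $r>1$ let $\Gamma(y)=(\sum_if(i)^re^{ry_i})^{1/r}$. Then $\partial_{ij}\Gamma\le0$ for
$i\ne j$, and $\sum_j\partial_{ij}\Gamma=\partial_i\Gamma$. Take $W$ and $W'$ independent, and put
$W_s=\sqrt{1-s}\,W+\sqrt s\,W'$ and $Y_s=W_s-\frac12\Var W_s$. Gaussian integration by parts gives
\[
\frac d{ds}\E\Gamma(Y_s)=-\frac14\sum_{i\ne j}(\gamma_{W'}-\gamma_W)(i,j)\,
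\E\,\partial_{ij}\Gamma(Y_s)\ge0 .
\]
Now let $r\to\infty$.

ii) Represent $W(i)$ as the scalar product of a vector $e_i$ with a standard Gaussian vector of
density $\phi$. Then $\ell_{\lambda W}(f^\lambda)=\int g_\lambda$, where
$g_\lambda(y)=\max_if(i)^\lambda\phi(y-\lambda e_i)$. Since $\phi$ is log-concave,
\[
g_1\big(y/\lambda+(1-1/\lambda)y'\big)\ge g_\lambda(y)^{1/\lambda}\phi(y')^{1-1/\lambda}.
\]
The Pr\'ekopa--Leindler inequality yields $\int g_1\ge(\int g_\lambda)^{1/\lambda}$.

iii) By ii), $\ell_W(A)\le\ell_{\eps W}(A)^{1/\eps}=(1+\eps\E\sup_AW+O(\eps^2))^{1/\eps}$. Let
$\eps\to0$.

iv) Apply iii) to $U(s,t)=(W(s)+W(t))/2$ on $A\times B$, and use
$\frac14(\Var W(s)+\Var W(t))=\frac12\Var U(s,t)+\frac18\gamma_W(s,t)$.
\end{proof}

Let $\mu(t)=\E\sup_{[0,t]}|X|$. By continuity of the paths, $\mu(t)\to0$ as $t\to0$. In the next two
lemmas {\bf R} holds and $t_0$ is any positive number. If $\sigma$ is regularly varying at $0$ with
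a positive index, then $t_0=0$ is also allowed. Constants may depend on $t_0$.

\begin{lem}\label{rv}
i) There is $\delta>0$ such that, for $t>t_0$ and $r\ge1$,
\[
\sigma(rt)\ge r^\delta\sigma(t)/C,\qquad \sigma(t/r)\ge\sigma(t)/(Cr),\qquad \mu(t)\le C\sigma(t).
\]
ii) $\mu(t/r)/\sigma(t)\to0$ as $r\to\infty$, uniformly in $t>t_0$.\\
iii) $r\sigma(t/r)/\sigma(t)\to\infty$ as $r,t\to\infty$.
\end{lem}

\begin{proof}
i) The first inequality follows from Potter's bounds \cite[Theorem 1.5.6]{BGT}, since $\sigma$ is
positive and continuous. With $k=\lceil r\rceil$, it gives
$\sigma(t)\le C\sigma(kt/r)\le Ck\sigma(t/r)$, which is the second. For the third, fix
$\nu>\max(1,1/\delta)$. Dyadic chaining in $L^\nu$ gives
\[
\mu(t)\le C\sum_{j=0}^k2^{j/\nu}\sigma(2^{-j}t)+2^{k/\nu}\Big\|\sup_{[0,2^{-k}t]}|X|\Big\|_\nu .
\]
If $t_0>0$, take the largest $k$ with $2^{-k}t>t_0$. By the first inequality, both the sum and
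$2^{k/\nu}$ are at most $C\sigma(t)$. If $t_0=0$, chain over all $j\ge0$, with no remainder term.

ii) If $t_0=0$, this follows from i). Otherwise fix $\eps>0$. The ratio is at most
$C_\eps r^{-\delta}$ if $t/r>\eps$, and at most $C\mu(\eps)$ if $t/r\le\eps$.

iii) If $t/r\ge1$, use Potter's bounds and $\alpha<1$. If $t/r<1$, then $\sigma(t/r)\ge t/(Cr)$ by
i), and $t/\sigma(t)\to\infty$.
\end{proof}

\begin{lem}\label{pick}
i) If $f\ge0$ is continuous on a compact interval and vanishes elsewhere, then
$\ell_{\theta X}(f)\ge\HH(\theta)\int f$.\\
ii) If $\theta>0$ and $S>t_0$ vary so that $\theta\sigma(S)\to\infty$, then, uniformly in $z\ge0$,
\[
\HH(\theta,S)\sim S\HH(\theta),\qquad \PP(\theta,1/S,z)\sim z+S\HH(\theta).
\]
\end{lem}

\begin{proof}
Write $M=M_{\theta X}$.

i) Let $f$ vanish outside $[0,R]$, and let $S>R$. For $t\in[R,S]$ we have
$\int_0^Sf(t-s)\,ds=\int f$. Hence $M([R,S])\int f\le\int_0^SM(f(\cdot-s))\,ds$. Taking expectations
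gives $\HH(\theta,S-R)\int f\le S\ell_{\theta X}(f)$. Let $S\to\infty$.

ii) Put $b=\theta\sigma(S)$, fix $\eps\in(0,1)$, and let $M_k=M(k(1+\eps)S+[0,S])$. The $k$-th
interval is at distance at least $k\eps S$ from $[0,S]$. By Lemmas \ref{wills} iv) and \ref{rv} i),
\[
\sum_{k\ge1}\E\min(M_0,M_k)\le\sum_{k\ge1}\exp\big(Cb-k^{2\delta}b^2/C_\eps\big)\to0 .
\]
Take expectations in $\max_{k<n}M_k\ge\sum_{k<n}M_k-\sum_{j<k<n}\min(M_j,M_k)$, divide by $n$ and
let $n\to\infty$. This gives $(1+\eps)S\HH(\theta)\ge\HH(\theta,S)-o(1)$. Since
$\HH(\theta,S)\ge\max(1,S\HH(\theta))$, the first equivalence follows.

Next, $\PP(\theta,1/S,z)\le z+\HH(\theta,\eps S)/(1-e^{-\eps})$, and
$\HH(\theta,\eps S)\sim\eps S\HH(\theta)$. For the lower bound let
$f(t)=e^{-t/S}\one_{[\eps S,S/\eps]}(t)$. By i),
\[
\PP(\theta,1/S,z)\ge z+(e^{-\eps}-e^{-1/\eps})S\HH(\theta)-\E\min(z,M(f)).
\]
Lemma \ref{wills} iv) with $B=\{0\}$ bounds the last term by $\sqrt z\exp(C_\eps b-b^2/C_\eps)$.
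This is $o(z+1)$, hence $o(z+S\HH(\theta))$. Let $\eps\to0$.
\end{proof}

From now on we abbreviate $m=m_*$ and $m_t=m(u,t)$. The next lemma uses the following theorem of
Talagrand \cite{Ta96}; see also \cite{LW}. If $U$ is a contraction of a Hilbert space and
$\|e\|\le1$, then for $0<r\le1$ the averages $k^{-1}\sum_{j<k}U^je$, $k\ge1$, can be covered by
$Cr^{-2}$ balls of radius $r$, where $C$ is universal.

\begin{lem}\label{cover}
Let $T_0$ be as in Theorem \ref{general} and $G(t)=mX(t)/(u+ct)$. As $u\to\infty$, uniformly in
$T>T_0$, we have $m\to\infty$, and $[0,T]$ is a union of $N\le m^7$ sets $D_i$ with
$\max_i\E\sup_{D_i}G\to0$.
\end{lem}

\begin{proof}
For each $\eps>0$ we have $\sigma(t)\le\eps t+C_\eps$, so $m\ge\min(u/C_\eps,c/\eps)$. Thus
$m\to\infty$.

Put $T'=\min(T,1)$ and cut $[0,\min(T,m^2)]$ into at most $m^3+1$ intervals of length at most
$T'/m$. On such an interval, with left endpoint $s$,
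\[
G(t)-G(s)=\frac{m(X(t)-X(s))}{u+ct}-\frac{c(t-s)}{u+ct}G(s).
\]
Since $\Var G(s)\le1$ and $m\le(u+c)/\sigma(T')$, the expected supremum of $G$ on this interval is at
most $2\mu(T'/m)/\sigma(T')+c/u$ for large $u$. This tends to $0$. If $T_0>0$, the reason is that
$\sigma(T')$ is bounded away from zero. If $T_0=0$, use Lemma \ref{rv} ii).

For $t>m^2$ and $k=\lfloor t\rfloor$ write
\[
G(t)=\frac{mk}{u+ct}\cdot\frac{X(k)}k+\frac{m(X(t)-X(k))}{u+ct}.
\]
The supremum over $t>m^2$ of the modulus of the last term has $L^4$ norm at most
$Cm(\sum_{k\ge m^2-1}k^{-4})^{1/4}$, which tends to $0$. The variables $X(k)/k$ are the averages of
a stationary sequence. By Talagrand's theorem, for $r\le1$ the set
$\{gX(k)/k:0\le g\le m/c,\ k\ge1\}$ can be covered by $C(m/r)^3$ balls of radius $r$ in $L^2$. Cover
it by $Cm^6$ balls of radius $1/m$. By Dudley's inequality, the expected supremum over its part in
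any one ball is at most $C\int_0^{1/m}\sqrt{\ln(Cm/r)}\,dr$, which tends to $0$.
\end{proof}

The next lemma is a uniform version of the equivalence found by Lifshits \cite{Li94}.

\begin{lem}\label{laplace}
Let $Z$ be the a.s.\ finite supremum of a separable, not necessarily centered, Gaussian process,
which may vary as $m\to\infty$. Suppose that, for some $\eps\to0$,
\[
\Psi(y+\eps)\le\pk{Z>y}\le\Psi(y-\eps),\qquad y\ge m/5 .
\]
Then $\pk{Z>m}\sim\Psi(m)\,\E e^{mZ-m^2/2}$.
\end{lem}

\begin{proof}
By Ehrhard's inequality \cite{Eh}, $r\mapsto\Phi^{-1}(\pk{Z\le r})$ is concave. Therefore
$\chi(y)=\inf\{r:\pk{Z>r}\le\Psi(y)\}$ is convex and nondecreasing, and $Z$ has the law of
$\chi(\NN)$. The function $k(y)=\chi(y)-y$ is convex, and $|k|\le\eps$ on $[m/4,\infty)$. So $k$ is
nonincreasing, and on $[m/2,\infty)$ it is Lipschitz with constant $8\eps/m$.

Let $y_0=m+O(\eps)$ solve $\chi(y_0)=m$. Then
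\[
\pk{Z>m}=\Psi(y_0)=\Psi(m-k(y_0))\sim\Psi(m)e^{mk(m)}.
\]
The contribution of $\{\NN>m/2\}$ to $\E e^{m\chi(\NN)-m^2/2}$ equals
$\E\{e^{mk(m+\NN)};\NN>-m/2\}$. It is equivalent to $e^{mk(m)}$, because
$m|k(m+\NN)-k(m)|\le8\eps|\NN|$ on the last event. The events $\{\NN\le m/4\}$ and
$\{m/4<\NN\le m/2\}$ contribute at most $e^{\eps m-m^2/4}$ and $e^{\eps m}\Psi(m/2)$. Both are
negligible, since $e^{mk(m)}\ge e^{-\eps m}$.
\end{proof}

It remains to describe $m(u,\cdot)$. Put
\[
\rho(t)=t\,\partial_t\ln m_t=\frac{ct}{u+ct}-\beta(t),\quad
F(t)=\frac{m_t^2-m^2}2,\quad \Lambda=m|\rho(\tau)|,\quad w=\frac{\tau}{m(1+\Lambda)} .
\]
The length $w$ is the width of the set of times that contribute to overflow.

\begin{lem}\label{geom}
Suppose that {\bf R} holds, $T_0$ is admissible and $T\in(T_0,\infty]$. For large $u$, the minimizer
$t_u$ is unique, $t_u\sim t^*u$, $\tau=\min(T,t_u)$ and $K\subset[\tau/2,2\tau]\cap(T_1,\infty)$.
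For $0<t\le T$,
\begin{equation}\label{Flow}
F(t)\ge\frac1C\Big(\frac{|t-\tau|}w-1\Big)\ \text{ if }t\le2\tau,\qquad
F(t)\ge\frac{m^2}C\ln\frac t\tau\ \text{ if }t>2\tau .
\end{equation}
Suppose moreover that $(T-t_u)/v_u\to\omega$.\\
i) If $\omega=-\infty$, then $\Lambda\to\infty$, $F(T-wy)\to y$ locally uniformly in $y\ge0$, and
$\kappa w\to1$.\\
ii) If $\omega>-\infty$, then $\tau\sim t_u$, $\Lambda$ has a finite limit $\Lambda_0$, and
\[
F(\tau+y\tau/m)\to-\Lambda_0y+\alpha(1-\alpha)y^2/2
\]
locally uniformly in $y\in\mathbb{R}$. Moreover $I\sim\sqrt{2\pi}\,v_u\Phi(\omega)\Psi(m(u,t_u))$,
and this is of order $w\Psi(m)$.
\end{lem}

\begin{proof}
On $(T_1,\infty)$ the function $\beta$ is bounded, bounded away from zero and uniformly continuous
in $\ln t$. Fix a small $\eps>0$. For large $u$ we have $\rho\le-1/C$ on $(T_1,\eps u]$ and
$\rho\ge1/C$ on $[u/\eps,\infty)$. In between,
\begin{equation}\label{rho}
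t\dot\rho(t)=\frac{cut}{(u+ct)^2}+o(1)\ge\frac1C .
\end{equation}
So $\rho$ has a unique zero $t_u$, and $t_u\sim t^*u$. For $t\le T_1$, admissibility gives
$m_t\ge(1+1/C)m(u,T_0)$. Hence $\tau=\min(T,t_u)$, and $F(t)\ge m^2/C$ for $t\le T_1$.

Let $t\in(T_1,T]$ and $L=|\ln(t/\tau)|$. The point $\tau$ lies between $t$ and $t_u$, so the bounds
above give $|\rho(t)|\ge(|\rho(\tau)|+\min(1,L))/C$. By integration,
\[
F(t)\ge m^2\ln(m_t/m)\ge m^2\big(|\rho(\tau)|L+\min(L,L^2)\big)/C .
\]
Since $F\le m+1/2$ on $K$, the inclusion for $K$ follows. So does the second bound in \eqref{Flow}.
For $T_1<t\le2\tau$ put $y=|t-\tau|/w$ and use $L\ge|t-\tau|/(2\tau)$. We get
\[
CF(t)\ge\frac{\Lambda y}{1+\Lambda}+\frac{y^2}{(1+\Lambda)^2}\ge\frac{y-1}2 .
\]
For $t\le T_1$, the first bound in \eqref{Flow} holds because $\tau/w\le Cm^2$.

Note that $\rho(\tau)\to0$ if and only if $\tau\sim t_u$. By \eqref{rho},
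$t\dot\rho(t)\to\alpha(1-\alpha)$ for $t\sim t_u$. So in that case
$\Lambda=(1+o(1))\sqrt{\alpha(1-\alpha)}\,(t_u-\tau)/v_u$. This proves the claims on $\tau$ and
$\Lambda$. The limit of $F$ in ii) follows from $\dot F(t)=m_t^2\rho(t)/t$.

The limit in i) follows in the same way once we know that $\rho(\tau-wy)/\rho(\tau)\to1$ for bounded
$y$. If $\rho(\tau)$ stays away from $0$, this holds by uniform continuity. If $\rho(\tau)\to0$,
then by \eqref{rho} the ratio differs from $1$ by at most $Cy/\Lambda^2$.

Finally, $\Psi(m_t)\le\Psi(m)e^{-F(t)}$ for all $t\le T$, and the two sides are uniformly equivalent
on $K$. By \eqref{Flow} and dominated convergence, $I\sim wp$ in case i). In case ii) apply the same
argument with the estimates for $T=\infty$, integrating only up to the given horizon.
\end{proof}

\section{Proofs of main results}\label{s.proofs}

To prove a uniform statement it suffices to prove it along an arbitrary sequence of triples
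$(u,x,T)$ with $u\to\infty$. We may pass to subsequences, and we do so without further comment.

\subsection{Proof of Theorem \ref{general}}
Let $\xi=X/\sigma$ and $n=m(u-x,T)$. On $[0,T]$ the process $X(T)-X(T-\cdot)$ has the law of $X$.
Hence
\begin{equation}\label{reverse}
\pi_{x,T}(u)=\pk{\xi(T)>n\ \text{ or }\ \xi(t)>m_t\text{ for some }t\in(0,T]}.
\end{equation}
Both sides of \eqref{e.general} are at least $\max(\Psi(m),\Psi(n))$.

Take $G$, $N$ and $D_i$ from Lemma \ref{cover}. We have $\xi(t)=(m_t/m)G(t)$, so $\xi(t)>m_t$ if and
only if $G(t)>m$. Also $\xi\le G+|G|/m$ on $K$, and $\E\sup_{D_i}|G|\le1+2\E\sup_{D_i}G$. We can
therefore choose $\eps\to0$ with $\eps\ge m^{-1/2}$ that bounds all the numbers $\E\sup_{D_i}G$ and
$\E\sup_{D_i\cap K}\xi$. Then $Nme^{-\eps m/5}\to0$.

Let $K'=\{t\le T:m_t\le m+3\eps\}$. Outside $K'$ the standard deviation of $G$ is at most
$m/(m+3\eps)$. Borell's inequality on each $D_i$ gives
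\begin{align*}
\mathbb{P}\Big(\sup_{[0,T]}G>m\Big)&\le Ne^{-(m-\eps)^2/2}=o(\Psi(m-3\eps)),\\
\mathbb{P}\Big(\sup_{[0,T]\setminus K'}G>m\Big)&\le Ne^{-(m+\eps)^2/2}=o(\Psi(m)).
\end{align*}
Lemma \ref{wills} iii) gives $\ell_{m\xi}(K)\le Ne^{\eps m}$, so that likewise
\[
\Psi(m)\ell_{m\xi}(K)=o(\Psi(m-3\eps)),\qquad \Psi(m+3\eps)\ell_{m\xi}(K)=o(\Psi(m)).
\]

If $n<m-3\eps$, these estimates show that both sides of \eqref{e.general} are equivalent to $q$.
Otherwise they allow us to restrict $t$ to $K'$ in \eqref{reverse} and in \eqref{e.general}. If
$n>m+3\eps$, then $q=o(\Psi(m))$ and we may also drop the terminal term from both. In either case we
are left with an index set $K''$, equal to $K'$ or $K'\cup\{T\}$, and thresholds
$b_t\in[m-3\eps,m+3\eps]$. We must show that
\begin{equation}\label{reduced}
\pk{\xi(t)>b_t\text{ for some }t\in K''}\sim\E\sup_{t\in K''}\Psi(b_t)\mathcal{E}(t).
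\end{equation}
Let $Z=\sup_{K''}(\xi(t)-b_t+m)$. For $y\ge m/5$ and large $u$,
\[
\Psi(y+3\eps)\le\pk{Z>y}\le(N+1)e^{-(y-4\eps)^2/2}\le\Psi(y-5\eps).
\]
By Lemma \ref{laplace}, the left side of \eqref{reduced} is equivalent to
$\E\sup_{K''}\Psi(m)e^{-m(b_t-m)}\mathcal{E}(t)$. Since $\Psi(m)e^{-m(b_t-m)}\sim\Psi(b_t)$
uniformly in $t$, this proves \eqref{reduced}. \qed

\subsection{Proof of Theorems \ref{main} and \ref{long}}
We may assume that $(T-t_u)/v_u\to\omega\in[-\infty,\infty]$. Put $W=mX/\sigma$ and $z=q/\Psi(m)$. By
Theorem \ref{general},
\begin{equation}\label{start}
\pi_{x,T}(u)\sim\Psi(m)\,\ell_W\big(\max(e^{-F}\one_K,\ z\one_{\{T\}})\big).
\end{equation}
Since $m=\theta\sigma(\tau)$,
\begin{equation}\label{vario}
\gamma_W(s,t)=\theta^2\,\frac{\sigma^2(\tau)}{\sigma(s)\sigma(t)}
\Big(\sigma^2(|t-s|)-(\sigma(t)-\sigma(s))^2\Big).
\end{equation}
We shall replace $W$ by $\theta X$ on $K_J=\{t\le T:|t-\tau|\le Jw\}$, where $J\ge2$ is a fixed
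integer that tends to infinity after $u$. For large $u$ we have $K_J\subset K$. Errors will be
measured against $h=\HH(\theta,w)$. By Lemmas \ref{wills} iii) and \ref{rv} ii),
\begin{equation}\label{entropy}
0\le\ln h\le\theta\mu(w)=m\mu(w)/\sigma(\tau)=o(m).
\end{equation}

\medskip\noindent{\it\underline{Truncation}}.
Since $\beta$ is bounded on $(T_1,\infty)$, for $t\in K$ we have
$\sigma(\tau)/\sigma(t)=1+O(|t-\tau|/\tau)$. Consider the points of $K$ with
$jw\le|t-\tau|\le(j+1)w$. They lie in two intervals of length $w$. On them, \eqref{vario} gives
$\gamma_W\le\lambda_j^2\gamma_{\theta X}$ with $\lambda_j=1+C(j+1)/m$. By Lemma \ref{wills} i) and
ii), \eqref{Flow} and \eqref{entropy}, for large $u$,
\begin{equation}\label{trunc}
\ell_W(e^{-F}\one_{K\setminus K_J})\le2\sum_{j\ge J}e^{-(j-1)/C}h^{\lambda_j}\le Ce^{-J/C}h .
\end{equation}
Summing from $j=0$ gives $\ell_W(e^{-F}\one_K)\le Ch$.

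\medskip\noindent{\it\underline{Stability in $\theta$}}.
Let $f$ vanish outside $K_J$ and satisfy $|\ln f|\le C_J+\ln h$ on $\{f>0\}$. If $\lambda\ge1$ and
$(\lambda-1)(1+\ln h)\to0$, then
\begin{equation}\label{stab}
\ell_{\theta X/\lambda}(f)\sim\ell_{\theta X}(f)\sim\ell_{\lambda\theta X}(f).
\end{equation}
Indeed, the three terms are in increasing order by Lemma \ref{wills} i). Let $V$ be $\theta X$ or
$\theta X/\lambda$. Then $f^{1/\lambda}\sim f$ uniformly, and $\sup f\le\ell_V(f)\le2Jh\sup f$. So
Lemma \ref{wills} ii) gives $\ell_{\lambda V}(f)\le\ell_V(f^{1/\lambda})^\lambda\sim\ell_V(f)$. By
\eqref{entropy}, every $\lambda=1+O(1/m)$ is allowed.

\medskip\noindent$\diamond$ \underline{Case $\omega=-\infty$}.
Here $\tau=T$, $\Psi(m)=p$, $z=q/p\ge1$ and $\kappa w\to1$. Cutting $[0,\infty)$ into intervals of
length $w$, we see that
\begin{equation}\label{Pbounds}
\max(z,h/C)\le\PP(\theta,\kappa,z)\le z+Ch,
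\end{equation}
and that restricting the supremum in $\PP$ to $[0,Jw]$ changes it by at most $Ce^{-J/2}h$. If
$z/h\to\infty$, then both $\pi_{x,T}(u)$ and $p\,\PP(\theta,\kappa,z)$ are equivalent to $q$. So
assume that $z/h$ is bounded, and put $f=\max(e^{-F}\one_{K_J},z\one_{\{T\}})$.

On $K_J$ we have $\gamma_W\le\lambda_J^2\gamma_{\theta X}$. Hence
$\ell_W(f)\le(1+o(1))\ell_{\theta X}(f)$ by \eqref{stab}. For the converse let
$V(t)=\theta(\sigma(t)-\sigma(T))\NN$, with $\NN$ independent of $X$. Since $\sigma\le\sigma(T)$ on
$K_J$, \eqref{vario} gives $\gamma_{\theta X}\le\gamma_{W+V}$ there. Moreover
$\E\sup_{K_J}V\le CJmw/\tau=CJ/(1+\Lambda)\to0$. By Lemma \ref{wills} i) and iii),
\[
\ell_{\theta X}(f)\le\ell_{W+V}(f)\le\ell_W(f)\,\ell_V(K_J)=(1+o(1))\ell_W(f).
\]
Reflecting time at $T$ and using Lemma \ref{geom} i), we obtain
\[
\ell_W(f)\sim\ell_{\theta X}(f)\sim
\E\max\Big(z,\ \sup_{t\in[0,Jw]}e^{\theta X(t)-\theta^2\sigma^2(t)/2-\kappa t}\Big).
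\]
Let $J\to\infty$. By \eqref{start}, \eqref{trunc} and \eqref{Pbounds},
$\pi_{x,T}(u)\sim p\,\PP(\theta,\kappa,q/p)$.

\medskip\noindent$\diamond$ \underline{Case $\omega>-\infty$}.
Now $w$ is of order $\tau/m$, which is of order $\sigma(u)$. Put
$b=\theta\sigma(w)=m\sigma(w)/\sigma(\tau)$. By Lemma \ref{rv},
\[
b\to\infty,\qquad b\le Cm,\qquad \ln h\le Cb .
\]

\noindent{\it\underline{Analysis of the supremum}}.
For $s,t\in K_J$ we have $|\sigma(t)-\sigma(s)|\le C|t-s|\sigma(\tau)/\tau$, while
$\sigma(|t-s|)\ge|t-s|\sigma(w)/(C_Jw)$ by Lemma \ref{rv} i). Hence
$|\sigma(t)-\sigma(s)|\le C_J\sigma(|t-s|)/b$. By \eqref{vario}, on $K_J$,
\begin{equation}\label{twosided}
\lambda^{-2}\gamma_{\theta X}\le\gamma_W\le\lambda^2\gamma_{\theta X},\qquad
\lambda=1+C_J(m^{-1}+b^{-2}),
\end{equation}
and $(\lambda-1)(1+\ln h)\to0$. Let $A\subset K_J$ be a closed interval of length at least $w$. Then
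\begin{equation}\label{core}
\ell_W(e^{-F}\one_A)\sim\ell_{\theta X}(e^{-F}\one_A)\sim\HH(\theta)\int_Ae^{-F(t)}dt .
\end{equation}
The first equivalence follows from \eqref{twosided} and \eqref{stab}. In the second, the lower bound
is Lemma \ref{pick} i). For the upper bound cut $A$ into $k$ equal intervals and apply Lemma
\ref{pick} ii) to each. By Lemma \ref{geom} ii), the oscillation of $F$ on each interval is at most
$C_J/k+o(1)$. Then let $k\to\infty$.

By Lemma \ref{pick} ii), $h\sim w\HH(\theta)$, so $h\Psi(m)$ is of order $\HH(\theta)I$. From
\eqref{start}, \eqref{trunc} and \eqref{core} with $A=K_J$ we get
\begin{equation}\label{upper}
\pi_{x,T}(u)\le(1+o(1))\big(q+\HH(\theta)I\big).
\end{equation}

\noindent{\it\underline{Analysis of the overlap}}.
Take $A=K_J\cap[0,T-w/J]$. By Lemma \ref{geom}, $\Psi(m)\int_Ae^{-F}/I\to1$ as $u\to\infty$ and then
$J\to\infty$. We claim that
\begin{equation}\label{sep}
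\liminf_{u\to\infty}\ b^{-2}\inf_{t\in A}\gamma_W(t,T)>0 .
\end{equation}
Suppose that $T/\tau\to r\in[1,\infty]$. If $r=1$, then uniformly in $t\in A$, by Lemma \ref{rv}
iii),
\[
\sigma(T)-\sigma(t)=O\big((T-t)\sigma(T)/T\big)=o(\sigma(T-t)).
\]
Hence $\gamma_W(t,T)\sim\theta^2\sigma^2(T-t)\ge b^2/C_J$. If $1<r<\infty$, the correlation of
$X(t)$ and $X(T)$ tends to $(1+r^{2\alpha}-(r-1)^{2\alpha})/(2r^\alpha)<1$. If $r=\infty$, this
correlation is
\[
\frac{\sigma^2(t)+\sigma^2(T)-\sigma^2(T-t)}{2\sigma(t)\sigma(T)}
=O\Big(\frac{\sigma(t)}{\sigma(T)}+\frac{t\sigma(T)}{T\sigma(t)}\Big)\to0 .
\]
In the last two cases $\gamma_W(t,T)$ is of order $m^2$, and $b\le Cm$. This proves \eqref{sep}.

By \eqref{twosided} and the Sudakov--Fernique inequality, $\E\sup_AW\le C_Jb$. So Lemma \ref{wills}
iv) and \eqref{sep} give
\[
\E\min\big(M_W(e^{-F}\one_A),\ zM_W(\{T\})\big)=o(\sqrt z)=o(z+h).
\]
The maximum of two numbers is their sum minus their minimum. Thus \eqref{start} and \eqref{core}
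give the lower bound matching \eqref{upper}, and
\begin{equation}\label{additive}
\pi_{x,T}(u)\sim q+\HH(\theta)I .
\end{equation}
On the other hand $1/\kappa=I/p\ge I/\Psi(m)\ge w/C$, so $\theta\sigma(1/\kappa)\to\infty$. By Lemma
\ref{pick} ii), $p\,\PP(\theta,\kappa,q/p)\sim q+\HH(\theta)I$. This completes the proof of Theorem
\ref{main}.

\medskip
To prove Theorem \ref{long}, note that $\theta/\theta_u=1+O(1/m)$ when $\omega>-\infty$. By
\eqref{stab} with $f=\one_{[\tau-w,\tau]}$ and Lemma \ref{pick} ii), $\HH(\theta)\sim\HH(\theta_u)$.
Insert this and the asymptotics of $I$ from Lemma \ref{geom} ii) into \eqref{additive}. Taking $x=0$
and $T$ so large that $\pi_{0,T}(u)\sim\hp(u)$ and $q=o(\hp(u))$ gives \eqref{e.stat}. Then
\eqref{e.long} follows. \qed

\medskip
For later use we note that $\eps w\HH(\theta)\sim\HH(\theta,\eps w)\ge1$ for each fixed $\eps>0$.
Together with \eqref{entropy}, this shows that
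\begin{equation}\label{size}
\theta_ux_u\to\infty,\qquad \theta_ux_u=o(m(u,t_u)),\qquad
\hp(u)\sim e^{\theta_ux_u}\Psi(m(u,t_u)).
\end{equation}

\subsection{Proof of Corollary \ref{classical}}
Lemmas \ref{rv} and \ref{pick} apply with $t_0=0$. We have $\theta X(\Delta t)=\sqrt2\eta_u(t)$,
where $\eta_u(t)=X(\Delta t)/\sigma(\Delta)$. The variance function of $\eta_u$ converges to that of
$\eta$ and is at most $Ct^{2\delta}$ for $t\le1$. So $\eta_u\to\eta$ weakly in $C[0,S]$ for every
$S$. By Lemma \ref{rv} i) and Borell's inequality, the variables $\exp(\sqrt2\sup_{[0,S]}\eta_u)$
are uniformly integrable. Therefore $\HH(\theta,S\Delta)$ converges to its analogue for $\eta$.
Since $\theta\sigma(S\Delta)\ge S^\delta/C$, Lemma \ref{pick} ii) shows that
$\HH(\theta,S\Delta)/(S\Delta\HH(\theta))\to1$ as $S\to\infty$, uniformly in $\theta$. Hence
$\Delta\HH(\theta)\to\HH_\eta$.

Now apply Theorem \ref{main} and put $z=q/p\ge1$. In case i), $\theta\sigma(1/\kappa)\to\infty$ and
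Lemma \ref{pick} ii) gives the claim. In case ii), use weak convergence on $[0,S]$. The times
$t>S\Delta$ contribute at most $\HH(\theta,\Delta)\sum_{j\ge S}e^{-j\kappa\Delta}$ to $\PP$, which
is small for large integers $S$. In case iii), for every $\eps>0$,
\[
0\le\PP(\theta,\kappa,z)-z\le\PP(\theta,\kappa,1)-1\le
\frac{\HH(\theta,\eps\Delta)}{1-e^{-\eps\kappa\Delta}}-1 .
\]
The right side is bounded, which suffices if $a=\infty$. If $\Omega=\infty$, it tends to $0$ as
$u\to\infty$ and then $\eps\to0$. \qed

\subsection{Proof of Proposition \ref{counter}}
The function $\sigma^2$ is the variance of a smooth Gaussian process with stationary increments,
because $(1+s)^\alpha-1$ is a Bernstein function of $s=t^2$. We have $\sigma(t+2\pi)>\sigma(t)$, and
the first two derivatives of $(1+t^2)^\alpha$ vanish at infinity. So for large $k$, $\sigma^2$ has a
unique maximizer $s_0$ on $[0,T]$. It is close to $T-\pi$, and the second derivative of $\sigma^2$
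there equals $-2\nu$ with $\nu>0$.

As $u\to\infty$, $\theta$ is of order $u$ and $K$ shrinks to $s_0$. By Taylor's formula and
\eqref{vario}, uniformly on $K$,
\[
F(t)\sim\nu\theta^2(t-\tau)^2/2,\qquad \gamma_W(s,t)\sim(1+\alpha)\theta^2(t-s)^2 .
\]
Apply Theorem \ref{general}, and compare $W$ with linear processes by Lemma \ref{wills} i). This
gives
\[
\frac{\pi_{0,T}(u)}{\Psi(m)}\to
\E\sup_{s\in\mathbb{R}}e^{\sqrt{1+\alpha}\,s\NN-(1+\alpha+\nu)s^2/2}=\sqrt{\frac{1+\alpha+\nu}{\nu}} .
\]
On the other hand $\sigma^2(t)\le(1+\alpha)t^2$ for all $t$, and direct integration gives
$\E\sup_{s\ge0}e^{s\NN-s^2/2-rs}\le1+1/(r\sqrt{2\pi})$ for $r>0$. By Lemma \ref{wills} i),
\[
p\,\PP(\theta,\kappa,1)\le p+\theta I\sqrt{\frac{1+\alpha}{2\pi}}\sim\sqrt{\frac{1+\alpha}\nu}\,\Psi(m),
\]
since $p=o(\Psi(m))$ and $\theta I\sim\sqrt{2\pi/\nu}\,\Psi(m)$ by Laplace's method. \qed

\subsection{Proof of Propositions \ref{conv1} and \ref{conv2}}
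In this subsection $m=m(u,t_u)$. By \eqref{size}, $\Psi(m)=o(\hp(u))$.

If $(T-t_u)/v_u\to\omega>-\infty$, Proposition \ref{conv1} follows from \eqref{e.long}. If
$\omega=-\infty$, then for each fixed $y$ and large $u$,
\[
0\le\pi_{x,T}(u)-q\le\pi_{0,T}(u)\le\pi_{0,t_u-yv_u}(u)\sim\Psi(y)\hp(u).
\]
Letting $y\to\infty$ completes its proof.

For Proposition \ref{conv2} it remains to study $q=\Psi(n(T))$, where $n(T)=m(u-x,T)$. We have
$\dot n=D/\sigma$ with $D=c-n\dot\sigma$. Now $c=m\dot\sigma(t_u)$, and {\bf R} gives
$t\ddot\sigma(t)/\dot\sigma(t)\to\alpha-1<0$. So for $T>t_u$ with $n(T)\le m$,
\begin{equation}\label{D}
D(T)\ge c\Big(1-\frac{\dot\sigma(T)}{\dot\sigma(t_u)}\Big)\ge\frac1C\min\Big(1,\frac{T-t_u}{t_u}\Big).
\end{equation}
Thus, on $[t_u,\infty)$, $q$ decreases strictly until it reaches $\Psi(m)$, and never exceeds this
value afterwards.

\medskip\noindent$\diamond$ \underline{Case $d<\infty$}.
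By \eqref{size}, $\theta_ux=o(m)$, that is, $x=o(\sigma(t_u))$. For $T=t_u+yv_u$ with bounded $y$,
\[
\ln\frac qp=\frac{x\,m(u,T)}{\sigma(T)}+o(1)=\theta_ux\,(1+O(1/m))+o(1)=\theta_ux+o(1).
\]
Also $p\sim e^{-y^2/2}\Psi(m)$ by Lemma \ref{geom}. Hence $q/\hp(u)\to e^{d-y^2/2}$. The
monotonicity of $q$ extends this to $y=\infty$, and Proposition \ref{conv1} gives i).

\medskip\noindent$\diamond$ \underline{Case $d=\infty$}.
Since $q$ increases with $x$, the previous case shows that $q/\hp(u)\to\infty$ at $T=t_u+yv_u$ for
every fixed $y$. So, for fixed $y$ and large $u$, the equation $q=e^{-y}\hp(u)$ has a unique root
$T(y)>t_u$, and $(T(y)-t_u)/v_u\to\infty$. In particular $T^*=T(0)$. By \eqref{size} and Mills'
ratio,
\[
n(T^*)=m-o(1),\qquad n(T(y))-n(T^*)=(y+o(1))/m .
\]
Between $T^*$ and $T(y)$ we have $mD\to\infty$ by \eqref{D}. We also have $\dot\sigma\le c/m$ and
$|\sigma\ddot\sigma|\le C\dot\sigma^2$ there. Take $n$ as the variable. Then $dT/dn=\sigma/D$ and
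\[
\frac d{dn}\ln\frac\sigma D=\frac{2\dot\sigma}D+\frac{n\sigma\ddot\sigma}{D^2}=o(m).
\]
As $n$ ranges over an interval of length $O(1/m)$, the quotient $\sigma/D$ is asymptotically
constant. Since $\kappa^*\sim mD(T^*)/\sigma(T^*)$, we obtain $\kappa^*(T(y)-T^*)\to y$. By
monotonicity, $q/\hp(u)\to e^{-y}$ whenever $T\ge t_u$ and $\kappa^*(T-T^*)\to y\in[-\infty,\infty]$.
If $y>-\infty$, then also $(T-t_u)/v_u\to\infty$. Proposition \ref{conv1} now gives ii). \qed

\end{document}
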